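\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem}
\newcommand{\R}{\mathrm{Re}\,}
\newcommand{\I}{\mathrm{Im}\,}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\lsix}{\bm\ell_6}
\newcommand{\lsev}{\bm\ell_7}

\title{Exact mass bounds for the Aligned Two Higgs Doublet Model\\ in the low mass region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global fits show that the Aligned Two Higgs Doublet Model (A2HDM) can contain scalars lighter than the 125 GeV Higgs. Their limits on the remaining masses come from sampling, depend on priors and assume CP conservation. Here we determine in closed form the complete set of masses and mixing angles compatible with vacuum stability and tree-level unitarity. The conditions are necessary and sufficient, and they hold for the most general potential, including CP violation. If any new scalar is lighter than the Higgs, no scalar can exceed 723 GeV, and this number is optimal. With a light charged scalar the bound drops to 652 GeV, and with a light neutral scalar in addition to 590 GeV, for Higgs mixing angles up to 0.2. Without mixing, the exact maxima in these two cases are 645 and 581 GeV. We also bound the charged-scalar mass by its contribution to $h\to\gamma\gamma$, with a stronger form for neutral scalars below $M_h/2$.
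\end{abstract}

\section{The model}

The A2HDM \cite{Pich} contains two scalar doublets of hypercharge $1/2$ with proportional Yukawa matrices, $Y_f=\varsigma_fM_f$. None of our bounds depends on the $\varsigma_f$. In the Higgs basis, with $v=246$ GeV, the fields and the potential are
\begin{equation}
\Phi_1=\frac1{\sqrt2}\begin{pmatrix}\sqrt2\,G^+\\ v+S_1+iG^0\end{pmatrix},\qquad
\Phi_2=\frac1{\sqrt2}\begin{pmatrix}\sqrt2\,H^+\\ S_2+iS_3\end{pmatrix},
\end{equation}
\begin{align}
\V={}&\mu_1|\Phi_1|^2+\mu_2|\Phi_2|^2+\frac{\lambda_1}2|\Phi_1|^4+\frac{\lambda_2}2|\Phi_2|^4
+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2\nonumber\\
&+\Big[\Big(\mu_3+\frac{\lambda_5}2\,\Phi_1^\dagger\Phi_2+\lambda_6|\Phi_1|^2+\lambda_7|\Phi_2|^2\Big)\Phi_1^\dagger\Phi_2+\mathrm{h.c.}\Big],
\end{align}
where $\mu_3$ and $\lambda_{5,6,7}$ may be complex. The natural scale of the problem is
\begin{equation}
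M_0^2=\frac{8\pi}{3}\,v^2=(712.0\ \mathrm{GeV})^2 .
\end{equation}
Unless $v$, $M_0$ or GeV are displayed, \emph{we measure fields in units of $v$, quartic couplings in units of $8\pi/3$ and squared masses in units of $M_0^2$}. Thus $M_h=125$ GeV becomes $M_h^2=0.03082$.

Stationarity gives $\mu_1=-\lambda_1/2$ and $\mu_3=-\lambda_6/2$. The charged mass and the mass matrix of $(S_1,S_2,S_3)$ are
\begin{equation}
\xi\equiv M_{H^\pm}^2=\mu_2+\frac{\lambda_3}{2},\qquad
\M=\begin{pmatrix}x&\lsix^T\\ \lsix&\M_\perp\end{pmatrix},\qquad x\equiv\lambda_1,\qquad \M_\perp=E+\xi ,
\end{equation}
with
\begin{equation}
\bm\ell_{j}=\begin{pmatrix}\R\lambda_{j}\\-\I\lambda_{j}\end{pmatrix}\quad(j=6,7),\qquad
E=\frac12\begin{pmatrix}\lambda_4+\R\lambda_5&-\I\lambda_5\\-\I\lambda_5&\lambda_4-\R\lambda_5\end{pmatrix}.
\end{equation}
Unit matrices are left implicit, and $X\succeq Y$ means that $X-Y$ is positive semidefinite.

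Each neutral state $\varphi$ corresponds to a unit eigenvector $n_\varphi$ of $\M$. Its first component $\kappa_\varphi$ is the $\varphi VV$ coupling in Standard Model units, so that $\sum_\varphi\kappa_\varphi^2=1$. For the observed Higgs we write $\kappa\equiv\kappa_h>0$. If CP is conserved, the states are $h$, $H$ and $A=S_3$, and $\kappa=\cos\tilde\alpha$. We call the pair $(\M,\xi)$ the \emph{spectrum}. It encodes all masses and mixing angles, and it leaves $\lambda_2$, $\lambda_3$ and $\lambda_7$ free.

\section{Constraints on the scalar potential}

We impose the two theoretical constraints on the potential used in Ref.~\cite{ICHEP}, with non-strict inequalities. In the bilinear formalism \cite{bilinear}, the vector
\[
K=(K_1,\bm K_\perp,K_4)=\big(|\Phi_1|^2,\ 2\,\R\Phi_1^\dagger\Phi_2,\ 2\,\I\Phi_1^\dagger\Phi_2,\ |\Phi_2|^2\big)
\]
fills the cone $\mathcal C=\{K^TgK\ge0,\ K_{1,4}\ge0\}$, and neutral fields fill its boundary. The quartic potential is $\frac12K^T\Lambda K$. In blocks of size $1,2,1$,
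\begin{equation}
g=\begin{pmatrix}0&0&2\\0&-1&0\\2&0&0\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}x&\lsix^T&\lambda_3\\ \lsix&E&\lsev\\ \lambda_3&\lsev^T&\lambda_2\end{pmatrix}.
\end{equation}
For a real number $\tau$ we define
\begin{equation}
\eta=\xi-\tau,\qquad y=\lambda_3-2\eta,\qquad
N=\Lambda-\eta g=\begin{pmatrix}x&\lsix^T&y\\ \lsix&\M_\perp-\tau&\lsev\\ y&\lsev^T&\lambda_2\end{pmatrix}.
\end{equation}
Let $e_i$ be the coordinate vectors. The vacuum is $K_0=e_1/2$, with energy $\V_0$. For $d=K-K_0$ one has $\V-\V_0=\xi K_4+\frac12d^T\Lambda d$ and $d^Tgd=K^TgK-2K_4$. Hence, for every $\tau$,
\begin{equation}\label{eq:sos}
\V-\V_0=\tau K_4+\frac\eta2\,K^TgK+\frac12\,d^TNd .
\end{equation}

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \textbf{Vacuum stability:} The electroweak vacuum is a global minimum, and in particular $\V$ is bounded from below, if and only if
\begin{equation}\label{eq:stab}
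N\succeq0\quad\text{for some }\tau\in[0,\xi].
\end{equation}
This is a matrix form of the eigenvalue criteria of Ref.~\cite{IvanovSilva}, and we derive it directly.

Sufficiency is clear from Eq.~\eqref{eq:sos}. For necessity we use the S-lemma \cite{Slemma}: if $F$ and $F'$ are real quadratic forms, $F'$ is positive somewhere, and $F\ge0$ wherever $F'\ge0$, then $F-sF'\succeq0$ for some $s\ge0$.

Assume $\V\ge\V_0$ on $\mathcal C$. Small displacements along $e_4$ give $\xi\ge0$. Large fields give $d^T\Lambda d\ge0$ whenever $d^Tgd\ge0$, so $\Lambda-\eta g\succeq0$ for some $\eta\ge0$.

Next take $d^Tgd<0$ with $d_4>0$. For $s=-2d_4/(d^Tgd)$, the point $K_0+sd$ lies on the boundary of $\mathcal C$. Eq.~\eqref{eq:sos} with $\tau=0$ then gives $d^T(\Lambda-\xi g)d\ge0$. By $d\to-d$ and continuity this holds whenever $d^Tgd\le0$, so $\Lambda-\eta g\succeq0$ for some $\eta\le\xi$.

The set of $\eta$ with $\Lambda-\eta g\succeq0$ is an interval. It contains a point $\ge0$ and a point $\le\xi$, so it meets $[0,\xi]$.

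\item \textbf{Perturbativity:} The requirement $|a_0|\le\frac12$ bounds the eigenvalues of four scattering matrices in modulus by $8\pi$, which is $3$ in our units \cite{GinzburgIvanov}. Two of them can be written in a real basis, as in Ref.~\cite{JL}. With $D=\mathrm{diag}(1,\sqrt2,\sqrt2,1)$ and $J=\frac12DgD$, which obeys $J^2=1$, the matrices are
\begin{equation}
\begin{gathered}
w=\lambda_3-\lambda_4,\qquad X_{00}=3D\Lambda D-wJ,\qquad X_{01}=D\Lambda D-wJ,\\
X_{11}=\begin{pmatrix}\lambda_1&\lambda_5&\sqrt2\lambda_6\\ \lambda_5^*&\lambda_2&\sqrt2\lambda_7^*\\ \sqrt2\lambda_6^*&\sqrt2\lambda_7&\lambda_3+\lambda_4\end{pmatrix}.
\end{gathered}
\end{equation}
Define
\begin{equation}\label{eq:tp}
t=2\eta-\frac w3,\qquad p=\frac{1+t}2,\qquad
G=\begin{pmatrix}1&0&-t\\0&p&0\\-t&0&1\end{pmatrix}.
\end{equation}
Whenever $N\succeq0$ and $\eta\ge0$, the whole set of unitarity conditions is equivalent to
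\begin{equation}\label{eq:unit}
N\preceq G\qquad\text{and}\qquad \eta\le p .
\end{equation}

Indeed, $X_{00}/3=DND+tJ$ and $DGD=1-tJ$. Eq.~\eqref{eq:unit} therefore says exactly that $X_{00}\preceq3$ and $w\le3$, and we must show that the other conditions follow. From $G\succeq0$ we get $|t|\le1$. Then $X_{00}\succeq3tJ\succeq-3$ and $w=6\eta-3t\ge-3$. Moreover, $X_{01}=(X_{00}-2wJ)/3$ has norm at most $3$.

For $X_{11}$, take neutral fields $\Phi_j=(0,z_j)^T$ with $|z_1|^2+|z_2|^2=1$. Then $K^TgK=0$ and $K^TGK=1$. Writing $z\otimes z=(z_1^2,z_2^2,\sqrt2z_1z_2)$, we find
\[
Q(z)\equiv\langle z\otimes z|X_{11}|z\otimes z\rangle=K^T\Lambda K=K^TNK\in[0,1].
\]
By the Takagi factorisation, any unit symmetric tensor has the form $\psi=\cos\theta\,u\otimes u+\sin\theta\,u'\otimes u'$ with $u,u'$ orthonormal. Expanding $Q$ gives
\[
2\,\R\langle u\otimes u|X_{11}|u'\otimes u'\rangle=\sum_{j=0}^3(-1)^j\,Q\Big(\frac{u+i^ju'}{\sqrt2}\Big)\in[-2,2].
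\]
Hence $|\langle\psi|X_{11}|\psi\rangle|\le2$, which completes the argument.
\end{enumerate}

\section{Allowed masses and mixings}

We call a spectrum \emph{allowed} if some choice of $\lambda_2,\lambda_3,\lambda_7$ satisfies both constraints. For the general potential, the allowed set has been explored by sampling \cite{ICHEP,JL,Eberhardt,JHEP}. Analytic mass bounds have long been available for restricted potentials \cite{KKT}, and Ref.~\cite{Bahl} gives analytic necessary conditions and sufficient conditions on the couplings. We are not aware of an earlier exact description in terms of masses and mixings alone.

An allowed spectrum must have $0<x<1$. Indeed, $0\preceq N\preceq G$ gives $0\le x\le1$, and either endpoint forces $\lsix=0$, in which case $x=M_h^2$ because $\kappa\neq0$. We can therefore define, with $\mathrm{eig}$ denoting an eigenvalue,
\begin{equation}\label{eq:ab}
\begin{aligned}
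a&=\min\Big\{\xi,\ \mathrm{eig}_{\min}\Big(\M_\perp-\frac{\lsix\lsix^T}{x}\Big)\Big\},&
\sigma&=2\xi+\mathrm{tr}\,\M_\perp,\\
b&=\max\Big\{\xi,\ \mathrm{eig}_{\max}\Big(\M_\perp+\frac{\lsix\lsix^T}{1-x}\Big)\Big\},\qquad&
p_0&=\frac{|\lambda_6|^2}{x(1-x)} .
\end{aligned}
\end{equation}
Evaluating the two matrices along $\lsix$ shows that $b-a\ge p_0$. We also need
\begin{equation}
\begin{gathered}
f_\pm(p)=(3-x)(2p-1)\pm2\sqrt{x(1-x)(1-p)(p-p_0)}\,,\\
\bar p(c)=\frac{1+p_0+(1-p_0)\,c}{2},\qquad \gamma=\frac{3-x}{\sqrt{9-5x}},\\
p_+=\max\{b-a,\ \bar p(\gamma)\},\qquad
p_-=\max\big\{b-a,\ \bar p(-\gamma),\ \min[\,b,\ \bar p(-\sqrt{1-x})\,]\big\}.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{A spectrum is allowed if and only if $0<x<1$, $a\ge0$, $b-a\le1$ and}
\begin{equation}\label{eq:main}
\boxed{\;4\max\{0,\,b-p_-\}+f_-(p_-)\ \le\ \sigma\ \le\ 4a+f_+(p_+)\;}
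\end{equation}
\emph{If $\lambda_5$ and $\lambda_6$ are real, $\lambda_7$ can be chosen real.}

\medskip
In the CP-conserving model the inputs are elementary:
\begin{equation}
\begin{gathered}
x=M_h^2\cos^2\tilde\alpha+M_H^2\sin^2\tilde\alpha,\qquad
|\lambda_6|=|(M_H^2-M_h^2)\sin\tilde\alpha\cos\tilde\alpha|,\\
a=\min\Big\{M_{H^\pm}^2,\,M_A^2,\,\frac{M_h^2M_H^2}{x}\Big\},\qquad
b=\max\Big\{M_{H^\pm}^2,\,M_A^2,\,1-\frac{(1-M_h^2)(1-M_H^2)}{1-x}\Big\},\\
\sigma=2M_{H^\pm}^2+M_A^2+M_H^2+M_h^2-x .
\end{gathered}
\end{equation}

The derivation starts from Eqs.~\eqref{eq:stab} and \eqref{eq:unit}. They show that a spectrum is allowed exactly when $0\preceq N\preceq G$, $\tau\ge0$ and $0\le\eta\le p$ can be satisfied together. We remove the unknowns in three steps.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Trading $\lambda_3$ for $p$:} At fixed spectrum and $\tau$, Eq.~\eqref{eq:tp} is a one-to-one relation between $\lambda_3$ and $p$. Since $\lambda_4=\mathrm{tr}\,\M_\perp-2\xi$, it reads
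\begin{equation}\label{eq:y}
y=\sigma-4\tau-3t .
\end{equation}
The upper $3\times3$ block of $0\preceq N\preceq G$ and the conditions on $\eta$ are
\begin{equation}\label{eq:sandwich}
\mathrm{diag}(0,\tau,\tau)\preceq\M\preceq\mathrm{diag}(1,q,q),\qquad \tau\le\xi\le q,\qquad q\equiv\tau+p .
\end{equation}
By Schur complements, these are equivalent to $\tau\le a$ and $q\ge b$. Adding $\tau\ge0$ and $|t|\le1$ leaves the polygon
\begin{equation}\label{eq:polygon}
0\le\tau\le a,\qquad b-\tau\le p\le1 .
\end{equation}
It is non-empty if and only if $a\ge0$ and $b-a\le1$.

\item \textbf{Eliminating $\lambda_2$ and $\lambda_7$:} At a point of the polygon, suitable $\lambda_2$ and $\lambda_7$ exist if and only if
\begin{equation}\label{eq:ellipse}
(y+tx)^2\le4(1-p)\big[p\,x(1-x)-|\lambda_6|^2\big].
\end{equation}

To see this, let first $0<p<1$. In the basis $e_1$, $e_{2,3}/\sqrt p$, $(e_4+te_1)/\sqrt{1-t^2}$, the form $G$ is the unit matrix and $N$ becomes
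\[
\tilde N=\begin{pmatrix}B&c\\c^T&\zeta\end{pmatrix},\qquad
B_{11}=x,\qquad B_{\perp1}=\frac{\lsix}{\sqrt p},\qquad c_1=\frac{y+tx}{\sqrt{1-t^2}} .
\]
The $3\times3$ block $B$ is fixed and obeys $0\preceq B\preceq1$. The entries $c_2$, $c_3$ and $\zeta$ can be set freely through $\lambda_7$ and $\lambda_2$.

If $0\preceq\tilde N\preceq1$, then $(\tilde N^2)_{11}\le\tilde N_{11}$, that is,
\[
c_1^2\le(B-B^2)_{11}=x(1-x)-|\lambda_6|^2/p .
\]
This is Eq.~\eqref{eq:ellipse}, because $1-t^2=4p(1-p)$.

For the converse we use the standard dilation of $B$ to an orthogonal projector,
\[
\Pi=\begin{pmatrix}B&W\\W&1-B\end{pmatrix},\qquad W=(B-B^2)^{1/2}.
\]
Since $c_1^2\le|We_1|^2$, there is a unit vector $u\in\mathbb R^3$ with $(Wu)_1=c_1$. Take $c=Wu$ and $\zeta=u^T(1-B)u$. Then $\tilde N$ is the restriction of the form $\Pi$ to $\mathbb R^3\oplus\mathbb Ru$, so $0\preceq\tilde N\preceq1$. For real $\lambda_{5,6}$ one can take $u_3=0$, which makes $\lambda_7$ real.

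At $p=0$ or $p=1$, the vector $e_4+te_1$ is annihilated by $G$, so it must be annihilated by $N$. This means $y=-tx$, $\lambda_7=-t\lambda_6$ and $\lambda_2=x$. With these values $0\preceq N\preceq G$ reduces to its upper block. The only condition is thus $y+tx=0$. This agrees with Eq.~\eqref{eq:ellipse}, whose right-hand side vanishes at both endpoints ($p=0$ implies $p_0=0$).

\item \textbf{Eliminating $\tau$ and $p$:} By Eq.~\eqref{eq:y}, the condition \eqref{eq:ellipse} is
\begin{equation}\label{eq:band}
4\tau+f_-(p)\le\sigma\le4\tau+f_+(p).
\end{equation}
The polygon is compact and connected. The union of these intervals is therefore the single interval from $\min(4\tau+f_-)$ to $\max(4\tau+f_+)$.

The function $f_+$ is concave and $f_-$ is convex. Setting $p=\bar p(\cos\theta)$ with $0\le\theta\le\pi$ gives
\[
f_\pm=(3-x)\,p_0+(1-p_0)\big[(3-x)\cos\theta\pm\sqrt{x(1-x)}\,\sin\theta\big].
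\]
So $f_+$ peaks at $\bar p(\gamma)$, and the maximum over the polygon lies at $\tau=a$, $p=p_+$.

For the minimum we take $\tau=\max\{0,b-p\}$, with $b-a\le p\le1$. The functions $f_-$ and $f_--4p$ are smallest at $p_1=\bar p(-\gamma)$ and $p_2=\bar p(-\sqrt{1-x})\ge p_1$, respectively. The convex function $4\max\{0,b-p\}+f_-(p)$ is then smallest at $\max\{p_1,\min[b,p_2]\}$. Imposing $p\ge b-a$ gives $p_-$, and Eq.~\eqref{eq:main} follows.
\end{enumerate}

The proof is constructive: any solution of Eqs.~\eqref{eq:polygon} and \eqref{eq:band} yields explicit values of $\lambda_2$, $\lambda_3$ and $\lambda_7$.

\section{The low mass region}

We call a new scalar \emph{light} if its mass does not exceed $M_h$. The CP-conserving fit of Ref.~\cite{ICHEP} found heavy masses of up to 360 GeV for a light $A$, and up to about 600 GeV for light $A$ and $H^\pm$. It also disfavoured masses below $M_h/2$. A limit of 700 GeV for a light $H$ was reported in Ref.~\cite{Eberhardt}. All seven light scenarios were later fitted in Ref.~\cite{JHEP}, with the priors $|\tilde\alpha|\le0.2$ and heavy masses below 700 GeV. The bounds below need neither priors nor CP conservation.

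\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \textbf{Any light scalar:} Let $M_1\le M_2\le M_3$ be the neutral masses, including $M_h$. By eigenvalue interlacing, the two eigenvalues of $\M_\perp$ are at most $M_2^2$ and $M_3^2$. Eq.~\eqref{eq:sandwich} then gives $\tau\le\min\{\xi,M_2^2\}$, and it bounds every squared mass by $1+\tau$. For any mixing, the largest scalar mass thus obeys
\begin{equation}\label{eq:universal}
M_{\max}^2\le\min\{M_{H^\pm}^2,M_2^2\}+\frac{8\pi}3v^2 .
\end{equation}
If one new scalar is light, then $\tau\le M_h^2$ and $M_{\max}\le723$ GeV.

This value is reached. Take $\kappa=1$, $M_A=M_h$, $M_H^2=M_A^2+1$ and $M_{H^\pm}^2=M_H^2-M_h^2/2$. Eqs.~\eqref{eq:polygon} and \eqref{eq:band} hold with $\tau=M_A^2$ and $p=1$. The couplings are
\[
\lambda_1=\lambda_2=M_h^2,\qquad \lambda_3=-2\lambda_4=2(1-M_h^2),\qquad \lambda_5=1,\qquad\lambda_{6,7}=0 .
\]
Reversing the sign of $\lambda_5$ exchanges $H$ and $A$.

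\item \textbf{A light charged scalar, or two light scalars:} Let $\nu$ be the number of heavy real fields, with $H^\pm$ counted twice. For $\nu=1,2$ we have
\begin{equation}\label{eq:nu}
M_{\max}^2\le q_\nu+(1-\kappa^2)\max\{0,1-q_\nu\},\qquad
q_\nu=M_h^2+\frac{1}{6-\nu}\Bigg[3+\sqrt{M_h^2+\frac{1-\kappa^2}{4\kappa^2}}\,\Bigg].
\end{equation}

To prove it, note that Eq.~\eqref{eq:ellipse} implies $(y+tx)^2\le(1-t^2)[x(1-x)-|\lambda_6|^2]$. The Cauchy--Schwarz inequality then gives $y^2\le x-|\lambda_6|^2$. The first row of $\M n_h=M_h^2n_h$ gives $x\le M_h^2+|\lambda_6|\sqrt{1-\kappa^2}/\kappa$. Maximising over $|\lambda_6|$,
\[
y^2\le M_h^2+\frac{1-\kappa^2}{4\kappa^2}.
\]
Interlacing and Eq.~\eqref{eq:sandwich} also give
\begin{equation}\label{eq:sig}
\sigma\le\nu q+(4-\nu)M_h^2 .
\end{equation}
Now Eq.~\eqref{eq:y} reads $6q=\sigma+2\tau+3-y$, and $\tau\le M_h^2$. Hence $q\le q_\nu$. Finally, Eq.~\eqref{eq:sandwich} gives $\xi\le q$ and $M_\varphi^2\le q+\kappa_\varphi^2(1-q)$, with $\kappa_\varphi^2\le1-\kappa^2$ for a new state. This proves Eq.~\eqref{eq:nu}.

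For $\kappa=1$, where $x=M_h^2$ and $p_0=0$, the exact maximum is
\begin{equation}\label{eq:exact}
M_{\max}^2=M_h^2+r_\nu,\qquad
r_\nu=\frac12+\frac{\nu A_\nu+s\sqrt{4A_\nu^2+4s^2-\nu^2}}{4(A_\nu^2+s^2)},
\end{equation}
with $A_\nu=3-M_h^2-\nu/2$ and $s=M_h\sqrt{1-M_h^2}$. Here $r_\nu$ is the root of $f_-(r)=\nu r$ in $[\frac12,1]$, which is unique because $f_-'\ge4$ on that interval.

To verify this, put $r=q-M_h^2\le p$. We may assume $r\ge\frac12$. Eqs.~\eqref{eq:band} and \eqref{eq:sig} give $f_-(p)\le\nu r+4(p-r)$. Since $f_-'\ge4$, it follows that $f_-(r)\le\nu r$, so $r\le r_\nu$. Equality is reached with $\tau=M_h^2$ and $p=r_\nu$, by placing the light states at $M_h$ and the heavy ones at $M_{\max}$. Numerically, $r_1=0.6349$ and $r_2=0.7897$. Table~\ref{tab} collects the results.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Light scalars&$\nu$&Exact maximum, $\kappa=1$&Upper bound, $\kappa\ge\cos0.2$\\
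\hline
One neutral&3&723 GeV&723 GeV (any $\kappa$)\\
$H^\pm$, or both neutrals&2&645 GeV&652 GeV\\
$H^\pm$ and one neutral&1&581 GeV&590 GeV\\
\hline
\end{tabular}
\caption{Largest scalar mass compatible with stability and unitarity, from Eqs.~\eqref{eq:universal}, \eqref{eq:nu} and \eqref{eq:exact}. CP violation is allowed. The third column is attained, so the last one is within $2\%$ of optimal.}
\label{tab}
\end{table}

\item \textbf{The diphoton coupling:} Write $\V\supset v\lambda_{\varphi\pm}\,\varphi H^+H^-$. The charged scalar enters $h\to\gamma\gamma$ through $C=v^2\lambda_{h\pm}/(2M_{H^\pm}^2)$ \cite{Celis}. For $\kappa=1$ and a heavy $H^\pm$, it rescales the rate by about $(1-0.05\,C)^2$.

Extending $n_\varphi$ by a zero fourth component, the potential gives
\begin{equation}\label{eq:rho}
\rho_\varphi\equiv\lambda_{\varphi\pm}-2\kappa_\varphi\xi=n_\varphi^TNe_4-2\kappa_\varphi\tau,\qquad
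|n_\varphi^TNe_4|\le M_\varphi .
\end{equation}
The inequality is Cauchy--Schwarz for $N\succeq0$, with $n_\varphi^TNn_\varphi\le M_\varphi^2$ and $\lambda_2\le1$. Setting $\varphi=h$ and using $\tau\le M_h^2$, we obtain in every light scenario
\begin{equation}\label{eq:C}
(\kappa-C)\,M_{H^\pm}^2\le M_h^2+\tfrac12M_hM_0=(245.2\ \mathrm{GeV})^2 .
\end{equation}
A heavy charged scalar therefore cannot decouple from this decay. For example, an experimental limit $C\le\kappa-\frac12$ would imply $M_{H^\pm}\le347$ GeV.

\item \textbf{Neutral scalars below $M_h/2$:} With $\V\supset\frac12v\lambda_{h\varphi\varphi}h\varphi^2$, the new Higgs decay has the width
\[
\Gamma(h\to\varphi\varphi)=\frac{v^2\lambda_{h\varphi\varphi}^2}{32\pi M_h}\sqrt{1-4M_\varphi^2/M_h^2}.
\]
In $\mathcal Z_2$ models it is known that this width can be tuned away, at the price of a reduced diphoton rate \cite{Bernon,SK}. We extend that connection to the general potential.

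For neutral fields in the unitary gauge, $d=S+S_1S-\frac12S_1^2e_1+\frac12(|S|^2-S_1^2)e_4$, where $S=(S_1,S_2,S_3,0)$. Eq.~\eqref{eq:sos} with $\tau=0$ gives the cubic potential
\[
\V_3=S_1\,S^T\M S-\tfrac12S_1^2\,(\M S)_1+\tfrac12\big(|S|^2-S_1^2\big)\sum_\varphi\rho_\varphi\,\varphi .
\]
Substituting $S_1=\sum_\varphi\kappa_\varphi\varphi$, we read off
\begin{equation}\label{eq:cubic}
\lambda_{h\varphi\varphi}=(1-\kappa_\varphi^2)(\rho_h+2\kappa M_\varphi^2)-\kappa\kappa_\varphi^2M_h^2-2\kappa\kappa_\varphi\rho_\varphi .
\end{equation}
Let $M_\varphi<M_h/2$ and $\kappa_\varphi^2\le\frac12$. Eq.~\eqref{eq:sandwich} gives $\tau(1-\kappa_\varphi^2)\le M_\varphi^2$, so $|M_h^2-4\tau|\le M_h^2$. Eliminating $\rho_\varphi$ with Eq.~\eqref{eq:rho} yields
\begin{equation}\label{eq:window}
\Big|C-\kappa\Big(1-\frac{M_\varphi^2}{M_{H^\pm}^2}\Big)\Big|\le
\frac{v^2|\lambda_{h\varphi\varphi}|+\kappa_\varphi^2M_h^2+2|\kappa_\varphi|M_\varphi M_0}{2(1-\kappa_\varphi^2)\,M_{H^\pm}^2}.
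\end{equation}
For $\kappa=1$, Eq.~\eqref{eq:cubic} reduces to Eq.~(11) of Ref.~\cite{Bernon}.

As an example, take $M_\varphi\le60$ GeV, $|\kappa_\varphi|\le0.1$ and $\Gamma(h\to\varphi\varphi)\le0.5$ MeV. The scale in Eq.~\eqref{eq:C} then falls from 245 GeV to 93 GeV, and to 65 GeV if $\kappa_\varphi=0$.

The Higgs width alone cannot close this window, even for heavy partners. Take $\kappa=1$, $M_H^2=M_{H^\pm}^2=M_A^2+\Delta$, $\tau=M_A^2$ and $t=\Delta$. Then $\lambda_{hAA}=y=0$. Eqs.~\eqref{eq:polygon} and \eqref{eq:ellipse} hold for any $M_A$ and all $0\le\Delta\le\sqrt{1-M_h^2}$, that is, for $\Delta$ up to $(706\ \mathrm{GeV})^2$.

\item \textbf{A second minimum:} Ref.~\cite{Camacho} recently showed that two local minima also bound the spectrum, and found a limit of about 1 TeV by a scan. With our unitarity criterion, any second non-zero neutral stationary point $K'$ implies $M_{\max}\le M_0\simeq712$ GeV at the global minimum. No light scalar is needed.

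By Eq.~\eqref{eq:sandwich}, it suffices to show that $\tau=0$ satisfies Eq.~\eqref{eq:stab}. Suppose the smallest admissible $\tau$ is positive. Then $N$ annihilates some non-zero $u\in\mathcal C$. Otherwise $-g$ would be positive definite on the kernel of $N$, and $\tau$ could be lowered.

We have $K_4'>0$, since $K_0$ is the only non-zero stationary point along $e_1$. With $d=K'-K_0$, stationarity on the boundary of $\mathcal C$ reads $\tau e_4+Nd=\omega\,gK'$ for some $\omega$. Contracting with $d$ gives $\tau K_4'+d^TNd=-\omega K_4'$, so $\omega<0$. Contracting with $u$ gives $\tau u_4=\omega\,u^TgK'$. Both $u_4$ and $u^TgK'$ are non-negative, so both vanish. But $u_4=0$ forces $u\propto e_1$, and then $u^TgK'>0$, a contradiction.
\end{enumerate}

Eq.~\eqref{eq:main} replaces the sampled boundary of the theoretically allowed region by an exact one, and it extends that boundary to CP violation. For light $A$ and $H^\pm$, the estimate of 600 GeV becomes a strict bound of 590 GeV over the whole mixing range of Ref.~\cite{JHEP}, with 581 GeV attained. For a single light neutral scalar the true endpoint is 723 GeV, so a prior that ends at 700 GeV omits part of the allowed region.

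We have not refitted the data, and the spectra that attain our bounds are claimed to satisfy only stability and unitarity. Experimental likelihoods and further perturbativity cuts, such as the vertex condition of Ref.~\cite{JHEP}, select a subset of the region found here. In particular, the 360 GeV of Ref.~\cite{ICHEP} is a credible limit that includes data, and our unconditional bound does not supersede it. As in those fits, the constraints on the potential are tree-level ones, and loop corrections can be large where unitarity is saturated.

\begin{thebibliography}{99}
\bibitem{Pich} A.~Pich and P.~Tuz\'on, \emph{Yukawa Alignment in the Two-Higgs-Doublet Model}, Phys. Rev. D \textbf{80} (2009) 091702 [0908.1554].
\bibitem{ICHEP} A.~Karan, A.M.~Coutinho, V.~Miralles and A.~Pich, \emph{Status of the Aligned Two Higgs Doublet Model in the low mass region}, PoS \textbf{ICHEP2024} (2025) 075 [2409.14934].
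\bibitem{bilinear} M.~Maniatis, A.~von Manteuffel, O.~Nachtmann and F.~Nagel, Eur. Phys. J. C \textbf{48} (2006) 805; I.P.~Ivanov, Phys. Rev. D \textbf{75} (2007) 035001 [hep-ph/0609018].
\bibitem{IvanovSilva} I.P.~Ivanov and J.P.~Silva, \emph{Tree-level metastability bounds for the most general two Higgs doublet model}, Phys. Rev. D \textbf{92} (2015) 055017 [1507.05100].
\bibitem{Slemma} I.~P\'olik and T.~Terlaky, \emph{A survey of the S-lemma}, SIAM Rev. \textbf{49} (2007) 371.
\bibitem{GinzburgIvanov} I.F.~Ginzburg and I.P.~Ivanov, \emph{Tree-level unitarity constraints in the most general 2HDM}, Phys. Rev. D \textbf{72} (2005) 115010 [hep-ph/0508020].
\bibitem{JL} D.~Jur\v{c}iukonis and L.~Lavoura, \emph{The three- and four-Higgs couplings in the general two-Higgs-doublet model} [1807.04244].
\bibitem{Eberhardt} O.~Eberhardt, A.~Pe\~nuelas and A.~Pich, \emph{Global fits in the Aligned Two-Higgs-Doublet model}, JHEP \textbf{05} (2021) 005 [2012.09200].
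\bibitem{JHEP} A.M.~Coutinho, A.~Karan, V.~Miralles and A.~Pich, \emph{Light scalars within the CP-conserving Aligned-two-Higgs-doublet model}, JHEP \textbf{02} (2025) 057 [2412.14906]; summarised in [2505.08649].
\bibitem{KKT} S.~Kanemura, T.~Kubota and E.~Takasugi, Phys. Lett. B \textbf{313} (1993) 155 [hep-ph/9303263]; J.~Ho\v{r}ej\v{s}\'{\i} and M.~Kladiva, Eur. Phys. J. C \textbf{46} (2006) 81 [hep-ph/0510154].
\bibitem{Bahl} H.~Bahl, M.~Carena, N.M.~Coyle, A.~Ireland and C.E.M.~Wagner, \emph{New Tools for Dissecting the General 2HDM} [2210.00024].
\bibitem{Celis} A.~Celis, V.~Ilisie and A.~Pich, \emph{LHC constraints on two-Higgs doublet models}, JHEP \textbf{07} (2013) 053 [1302.4022].
\bibitem{Bernon} J.~Bernon, J.F.~Gunion, Y.~Jiang and S.~Kraml, \emph{Light Higgs bosons in Two-Higgs-Doublet Models} [1412.3385].
\bibitem{SK} B.~\'Swie\.zewska and M.~Krawczyk, \emph{Diphoton rate in the inert doublet model with a 125 GeV Higgs boson}, Phys. Rev. D \textbf{88} (2013) 035019 [1212.4100].
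\bibitem{Camacho} J.M.~Camacho, C.~Mir\'o, M.~Nebot and T.~Tobarra, \emph{On vacua and bounded masses in the general 2HDM} [2606.02710].
\end{thebibliography}
\end{document}
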